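\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Def}[Th]{Definition}

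\begin{document}
\title{Splitting of singular plane curves and Cayley--Bacharach relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a criterion for the splitting of a plane curve with arbitrary singularities under any finite cover of the plane. For the double cover branched along a curve of degree $2e$, an irreducible curve of degree $d$ splits if and only if its singular points and tangent points, with a natural scheme structure, impose dependent conditions on curves of degree $d+e-3$. When the branch curve is smooth, the linear relation among these conditions gives the divisor classes of the two components. For nodal curves with a contact conic, this removes the auxiliary data from the criterion of Bannai and Shirane, and extends their simplified criterion from type $(2,4)$ to every type. We also construct Zariski pairs which show that the tangent points cannot be left out.
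\end{abstract}

\maketitle

\section{Introduction}

Let $\pi:X\to\bP^2$ be a finite cover of the complex projective plane with branch curve $\Delta$. An irreducible curve $\Gamma\not\subset\Delta$ is a \textit{splitting curve} if $\pi^\ast\Gamma$ has more than one irreducible component, and the number of components is its \textit{splitting number}. If $\pi$ is the double cover branched along a smooth conic, then $X\cong\bP^1\times\bP^1$, and the bidegree $(m,n)$ of a component is the \textit{splitting type} of $\Gamma$. These invariants are used to detect \textit{Zariski pairs}, that is, pairs of plane curves with the same combinatorial type and different embedded topology. Artal Bartolo and Tokunaga considered rational curves and a branch conic in \cite{k-plet}, Shimada considered branch sextics in \cite{shimada}, and Tokunaga and Bannai considered configurations involving quartics in \cite{tokunaga, bannai}.

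For cyclic covers, the splitting number is governed by the order of a divisor class on the normalization of $\Gamma$ \cite{shirane}. When $\Gamma$ is smooth, this order can be found from plane curves through the tangent points, as shown by Guerville-Ball\'e and Shirane \cite[Theorem~2.1]{gs}; see also \cite{abst}. The argument uses the fact that a smooth plane curve is projectively normal. For singular curves, the closest result to ours is the main theorem of Bannai and Shirane \cite[Theorem~2.4]{bs}. It characterizes the splitting type of a nodal curve with respect to a simple contact conic. Besides the nodes and tangent points, it involves an auxiliary line, $m$ points on this line, and two curves with prescribed contact orders and local branches. For type $(2,4)$, they use quartic surfaces to obtain four conditions on the nodes and tangent points alone \cite[Theorem~5.3]{bs}. In the introduction of \cite{shirane2}, Shirane points out that deciding whether an arbitrary curve splits remains a problem, even for double covers.

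In this paper we give a criterion with no hypothesis on the singularities of $\Gamma$ or $\Delta$, or on the way in which they meet. Suppose first that $\pi$ is a double cover, $\deg\Gamma=d$ and $\deg\Delta=2e$. We define a finite scheme $\Sigma$ by local conditions at the singular points of $\Gamma$ and at $\Gamma\cap\Delta$. For a nodal curve with simple contact, $\Sigma$ is just the set of nodes and tangent points. Our main theorem (Theorem~\ref{thm. double}) says that
\begin{quote}
\textit{$\Gamma$ splits if and only if $\Sigma$ imposes dependent conditions on the curves of degree $d+e-3$.}
\end{quote}
The linear relation among the conditions is then unique up to a scalar. If $\Delta$ is a smooth conic and the support of the relation has length $\ell$, the splitting type is given by
\[ m+n=d,\qquad (n-m)^2=4\ell-d^2-2d. \]
For a smooth $\Delta$ of any degree, the relation gives the classes of the components in $\Pic(X)$ by an explicit sum over the tangent points (Corollary~\ref{cor. class}).

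In the setting of \cite{bs}, we obtain two characterizations of every type $(m,n)$ which mention only the nodes and tangent points (Theorem~\ref{thm. conic}). We also compute the splitting number of any curve under any abelian cover (Corollary~\ref{cor. abelian}) and under any finite cover, Galois or not (Theorem~\ref{thm. finite}). In the last case the conditions are imposed on sections of a vector bundle instead of plane curves.

Our tools are classical. Cayley--Bacharach relations are derived from the residue theorem as in \cite{gh}. It is well known that adjoint conditions detect the components of a curve on a smooth surface; for plane curves this underlies the factorization method of Weimann \cite{weimann}, which follows work of Duval. We apply this principle to the part of $\pi^\ast\Gamma$ that does not come from $\Gamma$. The resulting formula has the same shape as those of Zariski \cite{zariski} and Libgober \cite{libgober} for the irregularity of abelian covers.

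The sections are arranged as follows. In Section~\ref{sec. abelian}, we determine the relations on $\Sigma$ and treat abelian covers. In Section~\ref{sec. double}, we prove the main theorem. In Section~\ref{sec. conic}, we specialize to nodal curves with a contact conic. In Section~\ref{sec. finite}, we treat arbitrary finite covers and the classes of the components. The last section contains examples showing that our conditions cannot be relaxed, and the Zariski pairs mentioned in the abstract.

\section{Splitting curves with respect to abelian covers}\label{sec. abelian}

Our goal here is Theorem~\ref{thm. relation}, on which the next two sections rest. We begin with notation. All curves $\Gamma$ are reduced, but they may be reducible.

Let $\Gamma=\{\gamma=0\}\subset\bP^2$ have degree $d$, let $\nu:C\to\Gamma$ be its normalization, and put $\calO_C(j):=\nu^\ast\calO_\Gamma(j)$. Let $\omega$ be the generator of $\omega_\Gamma(3-d)$ given in affine coordinates by
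\[ \omega=dx/\gamma_y=-dy/\gamma_x. \]
For $q\in C$ put $c_q:=-\ord_q\omega$, and let $\fc:=\sum c_q\,q$ be the conductor divisor. Thus $c_q=0$ over smooth points, $c_q=1$ over nodes, and $\omega_C\cong\calO_C(d-3)(-\fc)$. We use Rosenlicht's description of $\omega_\Gamma$ (see \cite[Theorem~5.2.3]{conrad}) in the following form: a rational function $u$ on $C$ belongs to $\calO_{\Gamma,P}$ if and only if
\begin{equation}\label{eq. rosenlicht}
\sum_{q\in\nu^{-1}(P)}\Res_q(g\,u\,\omega)=0\quad\mbox{for all } g\in\calO_{\Gamma,P}.
\end{equation}
In particular, $\nu_\ast\calO_C(-\fc)\subset\calO_\Gamma$.

\begin{Def}
Let $W\subset\bP^2$ be a finite subscheme.
\begin{enumerate}
\item A \textit{relation of degree $j$ on $W$} is a linear form on $H^0(\calO_W(j))$ which vanishes on all homogeneous polynomials of degree $j$. The relations form a vector space of dimension $s_j(W):=h^1(\calI_W(j))$.
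\item The \textit{support} of a relation $\varphi$ is the subscheme of $W$ defined by the ideal of those $g\in\calO_W$ for which $\varphi(g\,\cdot\,)=0$.
\item A reduced $W$ is \textit{minimally dependent in degree $j$} if $s_j(W)>0$ and $s_j(W')=0$ for all $W'\subsetneq W$. Equivalently, $s_j(W)=1$ and a nonzero relation has support $W$.
\end{enumerate}
\end{Def}

For reduced $W$, a relation is an identity $\sum_{P\in W}a_P\,g(P)=0$ valid for all forms $g$ of degree $j$, and its support is $\{P\mid a_P\neq0\}$.

\begin{Def}
Let $B$ be an effective $\bQ$-divisor on $\bP^2$ having no common component with $\Gamma$, and write $\ft=\sum t_q\,q:=\lfloor\nu^\ast B\rfloor$. We define the finite scheme $\Sigma(\Gamma,B)$ by the ideals
\[ \{\,g\in\calO_{\bP^2,P}\mid \ord_q(\nu^\ast g)\geq c_q+t_q \mbox{ for all } q\in\nu^{-1}(P)\,\}\qquad(P\in\bP^2). \]
\end{Def}

\begin{Th}\label{thm. relation}
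Assume that $e:=\deg B$ is a positive integer. Put $\Sigma:=\Sigma(\Gamma,B)$, and let $U$ be the space of rational sections of $\calO_C(-e)$ with poles bounded by $\ft$.
\begin{enumerate}[\rm (i)]
\item The formula
\[ \varphi_u(g):=\sum_{\nu(q)\in\Sigma}\Res_q(g\,u\,\omega) \]
defines an isomorphism $u\mapsto\varphi_u$ from $U$ onto the space of relations of degree $d+e-3$ on $\Sigma$.
\item The ideal of the support of $\varphi_u$ consists of those $g$ with $g\,u\in\calO_\Gamma(-e)$.
\item $s_{d+e-3}(\Sigma)$ is the number of components $C_i$ of $C$ on which $\nu^\ast B$ is an integral divisor belonging to $|\calO_{C_i}(e)|$.
\end{enumerate}
\end{Th}

\begin{proof}
Since $\nu_\ast\calO_C(-\fc)\subset\calO_\Gamma$, we have $\calI_\Sigma/(\gamma)=\nu_\ast\calO_C(-\fc-\ft)$. This gives the exact sequence
\[ 0\to\calO_{\bP^2}(e-3)\xrightarrow{\ \gamma\ }\calI_\Sigma(d+e-3)\to\nu_\ast\bigl(\omega_C\otimes\calO_C(e)(-\ft)\bigr)\to0. \]
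The sheaf $\calO_{\bP^2}(e-3)$ has no $H^1$, and it has no $H^2$ because $e>0$. Serre duality on $C$ now gives $s_{d+e-3}(\Sigma)=\dim U$.

Let $u\in U$. If $g$ is a local section of $\calI_\Sigma(d+e-3)$, then $g\,u\,\omega$ is regular. Hence $\varphi_u$ is a well-defined linear form on $H^0(\calO_\Sigma(d+e-3))$. If $g$ is a form of degree $d+e-3$, then $g\,u\,\omega$ is a rational differential on $C$ with poles only over $\Sigma$, so $\varphi_u(g)=0$ by the residue theorem. Thus $\varphi_u$ is a relation.

Assertion (ii) follows from (\ref{eq. rosenlicht}); note that outside $\Sigma$ the curve $\Gamma$ is smooth and $u$ is regular. In particular, $\varphi_u=0$ implies $u\in H^0(\calO_\Gamma(-e))=0$. Comparing dimensions, we obtain (i).

Finally, $\calO_C(-e)(\ft)$ has degree at most $0$ on each $C_i$, with equality exactly when $\nu^\ast B$ is integral on $C_i$. A line bundle of degree at most $0$ has a nonzero section only if it is trivial. This proves (iii).
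\end{proof}

Let $\pi:X\to\bP^2$ be a Galois cover with abelian group $G$ of order $N$, where $X$ is an irreducible normal surface. For a character $\chi\neq1$ of $G$, choose $y_\chi\neq0$ in the $\chi$-eigenspace of $\bC(X)$. Then $y_\chi^N\in\bC(\bP^2)$. Let $B_\chi$ be the fractional part of $\frac1N\dv(y_\chi^N)$. It is independent of $y_\chi$, it is supported on the branch curve, and its degree $e_\chi$ is an integer. After multiplying $y_\chi$ by an element of $\bC(\bP^2)$, we have
\begin{equation}\label{eq. eigen}
\dv(y_\chi^N)=N(B_\chi-e_\chi L)
\end{equation}
for a general line $L$. Since $y_\chi$ is not constant, $e_\chi>0$. For the cyclic cover $w^N=\delta$ branched along a reduced curve $\Delta$, the divisors $B_\chi$ are $\frac jN\Delta$ with $0<j<N$.

\begin{Cor}\label{cor. abelian}
If $\Gamma$ is irreducible and is not contained in the branch curve, then its splitting number is
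\[ 1+\sum_{\chi\neq1}s_{d+e_\chi-3}\bigl(\Sigma(\Gamma,B_\chi)\bigr). \]
More precisely, the term indexed by $\chi$ is $1$ if $\chi$ is trivial on the stabilizer of a component of $\pi^\ast\Gamma$, and is $0$ otherwise.
\end{Cor}

\begin{proof}
Let $D$ be a component and $G_D$ its stabilizer. The extension $\bC(D)/\bC(\Gamma)$ is Galois with group $G_D$. Hence $\chi$ is trivial on $G_D$ if and only if $y_\chi|_D\in\bC(\Gamma)$, that is, if and only if $y_\chi^N|_\Gamma$ is an $N$th power. By (\ref{eq. eigen}), this means that $\nu^\ast B_\chi$ is integral and belongs to $|\calO_C(e_\chi)|$. The second assertion therefore follows from Theorem~\ref{thm. relation}~(iii). The first follows because $[G:G_D]$ is the number of characters trivial on $G_D$.
\end{proof}

\section{Splitting types with respect to double covers}\label{sec. double}

In this section, $\Delta=\{\delta=0\}$ is a reduced curve of degree $2e$, and $\pi:X\to\bP^2$ is the double cover $w^2=\delta$, with covering transformation $\iota$. We assume only that $\Gamma$ and $\Delta$ have no common component, and we put $\Sigma:=\Sigma(\Gamma,\frac12\Delta)$.

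Suppose that $\pi^\ast\Gamma=D^++D^-$ with $D^-=\iota(D^+)$. Then $C$ is also the normalization of $D^+$, and $w|_{D^+}$ gives a section of $\calO_C(e)$ with square $\delta$. We denote it again by $w$. Conversely, every square root of $\delta$ in $H^0(\calO_C(e))$ arises from such a decomposition. Note that $1/w\in U$.

\begin{Th}\label{thm. double}
With the above notation, the following hold.
\begin{enumerate}[\rm (i)]
\item The number of splitting irreducible components of $\Gamma$ is $s_{d+e-3}(\Sigma)$. In particular, an irreducible $\Gamma$ splits if and only if $\Sigma$ has a nonzero relation of degree $d+e-3$, and every such relation is then a multiple of $\varphi_{1/w}$.
\item Suppose that $\pi^\ast\Gamma=D^++D^-$, and let $\ell$ be the length of the support of $\varphi_{1/w}$. Then
\[ \ell=p_a(\Gamma)-p_a(D^+)+de. \]
If $\Delta$ is smooth, then $D^+.D^-=2\ell-de$.
\item If moreover $\Delta$ is a smooth conic and $D^+$ has bidegree $(m,n)$, then $m+n=d$ and
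\[ \ell=\binom{m+1}2+\binom{n+1}2,\qquad\mbox{that is,}\qquad (n-m)^2=4\ell-d^2-2d. \]
\end{enumerate}
\end{Th}

\begin{proof}
A component of $\Gamma$ splits if and only if $\delta$ is the square of a section of $\calO(e)$ on its normalization. Hence (i) follows from Theorem~\ref{thm. relation}.

To prove (ii), fix $P\in\Gamma$ and trivialize $\calO(1)$ near $P$. Put $A:=\calO_{\Gamma,P}$, and let $\widetilde A$ be its normalization. The stalk of $\pi_\ast\calO_{D^+}$ at $P$ is $A':=A+wA\subset\widetilde A$. By Theorem~\ref{thm. relation}~(ii), the local ring of the support of $\varphi_{1/w}$ is
\[ A/(A\cap wA)\cong A'/wA. \]
Since $w$ is not a zero divisor of $\widetilde A$, we have
\begin{align*}
\len(A'/wA)&=\len(\widetilde A/w\widetilde A)+\len(w\widetilde A/wA)-\len(\widetilde A/A')\\
&=\len(\widetilde A/w\widetilde A)+\len(A'/A).
\end{align*}
Summing over $P$ gives $\ell=de+\chi(\calO_{D^+})-\chi(\calO_\Gamma)$, which is the first formula.

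If $\Delta$ is smooth, then $X$ is smooth, $\omega_X=\pi^\ast\calO(e-3)$, and $D^+.(D^++D^-)=d^2$. By adjunction,
\[ 2p_a(D^+)-2=d^2-D^+.D^-+(e-3)d,\qquad 2p_a(\Gamma)-2=d^2-3d. \]
This gives the second formula. Assertion (iii) is the case $e=1$, where $D^+.D^-=m^2+n^2$.
\end{proof}

\begin{Rem}\label{rem. nodal}
Suppose that $\Gamma$ is nodal and that $\Delta$ has \textit{simple contact} with $\Gamma$, that is, it meets $\Gamma$ only at smooth points of $\Gamma$ and always with multiplicity two. Then $\Sigma$ is the reduced set of nodes and tangent points. A section $u\in U$ has divisor exactly $-\ft$ on each component where it is nonzero. By Theorem~\ref{thm. relation}~(ii), the support of $\varphi_u$ consists of the tangent points on these components, together with the nodes at which $u$ takes different values on the two branches.

For irreducible $\Gamma$, the test is thus a single computation. One evaluates the monomials of degree $d+e-3$ at all nodes and tangent points, and looks for a linear dependence among the resulting vectors. The number of its nonzero coefficients is $\ell$.
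\end{Rem}

\section{Criteria for nodal splitting curves of type $(m,n)$}\label{sec. conic}

We now return to the situation of \cite[Theorem~2.4]{bs}. Let $\Delta$ be a smooth conic. Following \cite{bs}, we say that a possibly reducible curve $\Gamma$ is a \textit{splitting curve of type $(m,n)$} if $\pi^\ast\Gamma=D^++\iota(D^+)$ for a curve $D^+$ of bidegree $(m,n)$.

\begin{Th}\label{thm. conic}
Let $0<m\leq n$, $d:=m+n$ and $\alpha:=\binom m2+\binom n2$. Let $\Gamma$ be a nodal curve of degree $d$ with a simple contact conic $\Delta$. Then the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $\Gamma$ is a splitting curve of type $(m,n)$ with respect to $\Delta$;
\item some set $W$, consisting of $\alpha$ nodes and the $d$ tangent points, is minimally dependent in degree $d-2$;
\item some set $W$, consisting of $\alpha$ nodes and the $d$ tangent points, has the following property. If $m=n$, it is a complete intersection of curves of degrees $n$ and $n+1$. If $m<n$, then
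\begin{enumerate}
\item[\rm (iii-a)] no curve of degree $n-1$ passes through all but at most one of the points of $W$, and
\item[\rm (iii-b)] the linear system $\fd$ of curves of degree $n$ through $W$ has dimension at least $n-m$, and no component of $\Gamma$ is a fixed component of $\fd$.
\end{enumerate}
\end{enumerate}
\end{Th}

For irreducible $\Gamma$, the last clause of (iii-b) is automatic since $n<d$. For instance, an irreducible nodal sextic has type $(2,4)$ if and only if seven nodes and the six tangent points lie on a net of quartics, and no twelve of these points lie on a cubic.

We shall use the classical Cayley--Bacharach theorem \cite{egh}: a finite complete intersection of curves of degrees $a$ and $b$ has no nonzero relation of degree greater than $a+b-3$, and if it is reduced, it is minimally dependent in degree $a+b-3$. We also need a standard estimate for Hilbert functions, which goes back to Dubreil (cf.\ \cite{davis}). We include a proof.

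\begin{Lem}\label{lem. dubreil}
Let $a,k\geq1$, and let $W\subset\bP^2$ be a finite set on which no nonzero form of degree $a-1$ vanishes. Suppose that the curves of degree $a$ through $W$ form a linear system of dimension at least $k$ without fixed components. Then $b:=a-k\geq0$ and
\[ \sharp W\leq\binom{a+1}2+\binom{b+1}2. \]
If equality holds and $b\geq1$, then $s_{a+b-2}(W)=1$.
\end{Lem}

\begin{proof}
Choose a line $L$ disjoint from the base locus of the system. Let $V_j\subset H^0(\calO_L(j))$ be the image of $H^0(\calI_W(j))$, and put $h(j):=j+1-\dim V_j$. The kernel of the restriction is isomorphic to $H^0(\calI_W(j-1))$, so $h$ is the first difference of the Hilbert function of $W$. Thus
\[ \sharp W=\sum_{j\geq0}h(j),\qquad s_i(W)=\sum_{j>i}h(j). \]
By assumption, $h(j)=j+1$ for $j<a$, and $0\leq h(a)\leq b$.

It remains to show that $h(j+1)\leq\max\{h(j)-1,0\}$ for $j\geq a$. This is clear if $h(j)=0$. Suppose that $h(j)>0$, and put $v:=\dim V_j\leq j$. Since $V_j$ has no base points, there is an exact sequence
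\[ 0\to\bigoplus_{i=1}^{v-1}\calO_L(-a_i)\to V_j\otimes\calO_L\to\calO_L(j)\to0,\qquad a_i\geq1,\quad \sum a_i=j. \]
At most $v-2$ of the $a_i$ equal $1$. Hence the multiplication map $V_j\otimes H^0(\calO_L(1))\to V_{j+1}$ has a kernel of dimension at most $v-2$. Therefore $\dim V_{j+1}\geq v+2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm. conic}]
Put $k:=n-m$, and note that $\alpha+d=\binom{m+1}2+\binom{n+1}2$.

We first show that (i) implies (ii). Let $W$ be the support of $\varphi_{1/w}$. By Remark~\ref{rem. nodal} and Theorem~\ref{thm. double}~(iii), it consists of all tangent points and $\alpha$ nodes. The remaining nodes are those at which $w$ has the same value on both branches. Thus $D^+$ is obtained, as a topological space, by gluing the pairs of points of $C$ over the nodes outside $W$. Suppose that $\varphi_u$ is supported in $W$. Then $uw$ is a locally constant function on $C$ with equal values at each glued pair, so it descends to $D^+$. Since $m,n>0$, the curve $D^+$ is ample and hence connected. So $uw$ is constant, and $W$ is minimally dependent.

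Next assume (ii), and let $\varphi_u$ be a relation with support $W$. Every component of $\Gamma$ contains a tangent point, so $u$ is nonzero on every component. Hence $u^2\delta$ is a locally constant function on $C$ without zeros. The section $u':=(u^2\delta)\,u$ belongs to $U$. Like $u$, it has equal values on the two branches of each node outside $W$. So $\varphi_{u'}$ is supported in $W$, and $u'$ is a scalar multiple of $u$. After rescaling $u$ we get $u^2\delta=1$. Then $w:=1/u$ defines a decomposition $\pi^\ast\Gamma=D^++D^-$. Its type is $(m,n)$ by Theorem~\ref{thm. double}~(iii), because $\ell=\alpha+d$. This proves (i).

We now show that (i) implies (iii), with the same $W$ as in the first step. The description of $W$ given there shows that $\pi^{-1}(W)=D^+\cap D^-$ as sets. This set has $2\alpha+d=m^2+n^2$ points, so $D^+$ and $D^-$ meet transversally. Let $f=0$ be an equation of $D^+$.

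If $m=n$, we can write $f=c_n+w\,c_{n-1}$ with forms $c_j$ of degree $j$. Then $W=\{c_n=\delta\,c_{n-1}=0\}$. As $\sharp W=n(n+1)$, this complete intersection is reduced.

Let $m<n$. The Koszul resolution of $D^+\cap D^-$ gives
\[ 0\to\calO_X(-m-1,-m-1)\to\calO_X(k-1,-1)\oplus\calO_X(-1,k-1)\to\calI_{D^+\cap D^-}(n-1,n-1)\to0. \]
The first term has no $H^1$ and the second has no $H^0$. Hence no curve of degree $n-1$ contains $W$. On the other hand, $W$ is the support of a relation of degree $d-2\geq n-1$. So a curve of degree $n-1$ through all but one point of $W$ would contain $W$. This proves (iii-a).

For (iii-b) we argue as in \cite[Corollary~2.6]{bs}. For $\beta\in H^0(\calO_X(k,0))$, the section $\beta f+\iota^\ast(\beta f)$ is the pull-back of a form $c_\beta$ of degree $n$ vanishing on $W$. If $c_\beta$ vanishes on a component of $\Gamma$, then $\beta$ vanishes on the corresponding component of $D^-$. A general $\beta$ vanishes on no component of $D^-$. No nonzero $\beta$ vanishes on all of $D^-$, since $m>0$. Thus $\beta\mapsto c_\beta$ is injective, and (iii-b) holds.

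Finally, we show that (iii) implies (ii). For $m=n$ this is the Cayley--Bacharach theorem, so let $m<n$.

We claim that $\fd$ has no fixed component. Suppose that its fixed part $F$ has degree $\mu>0$. The moving part of $\fd$ is the system of all curves of degree $n-\mu\geq1$ through $W\setminus F$. By (iii-a), no nonzero form of degree $n-\mu-1$ vanishes on $W\setminus F$. Lemma~\ref{lem. dubreil} gives $\mu\leq m$ and
\[ \sharp(W\cap F)\geq\alpha+d-\binom{n-\mu+1}2-\binom{m-\mu+1}2=\mu(d+1-\mu). \]
Let $F_i\neq\Delta$ be an irreducible component of $F$ of degree $\mu_i$, containing $z$ nodes and $t$ tangent points. It is not a component of $\Gamma$, so B\'ezout's theorem gives $2z+t\leq\mu_id$ and $t\leq2\mu_i$. Hence $z+t\leq\mu_i(d/2+1)$. The last bound also holds for $F_i=\Delta$, which contains exactly $d$ points of $W$. Therefore $\sharp(W\cap F)\leq\mu(d/2+1)$. The two estimates give $\mu\geq d/2>m$, a contradiction. This proves the claim.

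Lemma~\ref{lem. dubreil} now applies to $W$ with equality, so $s_{d-2}(W)=1$. Let $\varphi$ be a nonzero relation of degree $d-2$, and let $W_0$ be its support. We must show that $W_0=W$.

No nonzero form of degree $m-1$ vanishes on $W_0$. This is clear for $m=1$. For $m>1$, such a form and a general member of $\fd$ would place $W_0$ in a complete intersection of degrees $m-1$ and $n$, which has no nonzero relation of degree greater than $d-4$. It follows that the relations $\varphi(g\,\cdot\,)$, with $g$ of degree $m-1$, form a space of dimension $\binom{m+1}2$. They have degree $n-1$, and (iii-a) gives
\[ s_{n-1}(W)=\sharp W-\binom{n+1}2=\binom{m+1}2. \]
Thus every relation of degree $n-1$ on $W$ is supported in $W_0$. If $P\in W\setminus W_0$, evaluation at $P$ is then independent of evaluation at the other points in degree $n-1$. So some curve of degree $n-1$ contains $W\setminus\{P\}$, contrary to (iii-a). Hence $W_0=W$.
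\end{proof}

\section{Splitting curves with respect to finite covers}\label{sec. finite}

In this section, $\pi:X\to\bP^2$ is any finite surjective morphism from an irreducible normal surface. We use Mumford's vanishing theorem \cite[Theorem~2]{mumford}: if $\mathcal L$ is a big and globally generated line bundle on a normal complex projective surface, then $H^1(\mathcal L^{-1})=0$.

\subsection{The number of components}

Write $\pi_\ast\calO_X=\calO_{\bP^2}\oplus\calV$, where $\calV$ is the kernel of the trace. Since $\pi$ is flat, $\calE:=\calV^\vee$ is a vector bundle, the Tschirnhausen bundle of $\pi$. Suppose that no component of $\Gamma$ lies in the branch curve. Then $D:=\pi^\ast\Gamma$ is reduced. Let $\widetilde D$ be its normalization, $p:\widetilde D\to C$ the induced map, and $\calM$ the kernel of the trace $p_\ast\calO_{\widetilde D}\to\calO_C$.

The natural map $\nu^\ast\calV\to\calM$ is generically an isomorphism, so $\calM^\vee\subset\nu^\ast\calE$. Let $\calK\subset\calE$ be the sheaf of sections $s$ with $\nu^\ast s\in\calM^\vee(-\fc)$. The quotient $\calE/\calK$ has finite length and depends only on the germs of $\Gamma$ and $\pi$ at finitely many points. It plays the role of $\calO_\Sigma$. For example, at a node $P$ off the branch curve, the condition defining $\calK$ is $s(P)=0$.

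\begin{Th}\label{thm. finite}
The number of irreducible components of $\pi^\ast\Gamma$ minus that of $\Gamma$ is equal to the dimension of the cokernel of
\[ H^0(\calE(d-3))\to H^0\bigl((\calE/\calK)(d-3)\bigr). \]
\end{Th}

\begin{proof}
We first show that $H^1(\calO_X)\to H^1(\calO_{\widetilde D})$ is injective. Since $X$ is normal, $\Pic^0(X)$ is an abelian variety \cite[Theorem~9.5.4]{kleiman}. The kernel in question is the Lie algebra of the identity component $J$ of the kernel of $\Pic^0(X)\to\Pic^0(\widetilde D)$. The kernel of $\Pic^0(D)\to\Pic^0(\widetilde D)$ is affine \cite[\S9.2]{blr}, so the abelian variety $J$ maps trivially to $\Pic^0(D)$. But $H^1(\calO_X)\to H^1(\calO_D)$ is injective, because $H^1(\calO_X(-D))=0$. Hence $J=0$.

Taking direct summands, we see that $H^1(\calV)\to H^1(\calM)$ is injective. As in the proof of Theorem~\ref{thm. relation}, there is an exact sequence
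\[ 0\to\calE(-3)\xrightarrow{\ \gamma\ }\calK(d-3)\to\nu_\ast(\calM^\vee\otimes\omega_C)\to0. \]
The connecting map $H^0(\calM^\vee\otimes\omega_C)\to H^1(\calE(-3))$ is Serre dual to the above injection, so it is surjective. Moreover $H^2(\calE(-3))=H^0(\calV)^\vee=0$. Therefore
\[ H^1(\calK(d-3))\cong H^1(\calM^\vee\otimes\omega_C)\cong H^0(\calM)^\vee. \]
The space $H^1(\calE(d-3))$ is dual to $H^1(\calV(-d))\subset H^1(\calO_X(-D))=0$. So $H^1(\calK(d-3))$ is the cokernel in the statement. Finally, $h^0(\calM)=h^0(\calO_{\widetilde D})-h^0(\calO_C)$.
\end{proof}

\subsection{The classes of components}

For a branch conic, the splitting type is the class of a component in $\Pic(\bP^1\times\bP^1)$. We now compute the corresponding class for other covers. The construction is analogous to the linear form which Ellingsrud and Peskine attach to a curve on a surface in $\bP^3$ \cite{ep}.

Let $Y\to X$ be a resolution of singularities, $\psi:Y\to\bP^2$ the composite map, $R$ its ramification divisor, and $H$ the pull-back of a line. The differential of $\psi$ gives an inclusion
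\[ \Omega^1_Y\cong T_Y\otimes\omega_Y\hookrightarrow\calA:=\psi^\ast T_{\bP^2}\otimes\omega_Y, \]
which is an isomorphism outside $R$. Thus $\calA$ is a sheaf of rational $1$-forms with poles along $R$, and $\calN:=\calA/\Omega^1_Y$ is the sheaf of their polar parts. For an irreducible curve $D\not\subset R$ on $Y$ with normalization $\widetilde D$, put
\[ \lambda_D(\sigma):=\sum_{q\in\widetilde D\ \mathrm{over}\ R}\Res_q(\sigma|_{\widetilde D})\qquad(\sigma\in H^0(\calN)), \]
and extend this definition linearly in $D$.

\begin{Th}\label{thm. class}
Let $D_1$ and $D_2$ be divisors on $Y$ with no components in $R$. They are numerically equivalent if and only if $H.D_1=H.D_2$ and $\lambda_{D_1}=\lambda_{D_2}$.
\end{Th}

\begin{proof}
Let $\partial:H^0(\calN)\to H^1(\Omega^1_Y)$ be the connecting map. The restriction of $\partial\sigma$ to $\widetilde D$ is the coboundary of the polar parts $\sigma|_{\widetilde D}$, and its trace is the sum of their residues. So $\lambda_D(\sigma)$ is the cup product of $\partial\sigma$ with the class $[D]\in H^1(\Omega^1_Y)$, up to a universal nonzero constant.

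The image of $\partial$ is the kernel of $H^1(\Omega^1_Y)\to H^1(\calA)$. By Serre duality, its orthogonal complement is the image of $H^1(\psi^\ast\Omega^1_{\bP^2})\to H^1(\Omega^1_Y)$, which contains $[H]\neq0$. The Euler sequence
\[ 0\to\psi^\ast\Omega^1_{\bP^2}\to\calO_Y(-H)^{\oplus3}\to\calO_Y\to0 \]
and $H^1(\calO_Y(-H))=0$ give $h^1(\psi^\ast\Omega^1_{\bP^2})=1$. Hence $\lambda_{D_1}=\lambda_{D_2}$ if and only if $[D_1]-[D_2]\in\bC[H]$. The assertion follows since $H^2>0$.
\end{proof}

\begin{Cor}\label{cor. class}
Let $\pi$ be the double cover branched along a smooth curve $\Delta$ of degree $2e$, and let $\Gamma$ be an irreducible splitting curve. Choose affine coordinates such that all points of $\Gamma\cap\Delta$ are finite and $\delta_y\neq0$ there. Then $\lambda_{D^+}$ is the following linear form on the forms $g$ of degree $3e-3$:
\begin{equation}\label{eq. class}
\lambda_{D^+}(g)=\sum_{\nu(q)\in\Delta}\Res_q\frac{g\,dx}{w\,\delta_y}.
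\end{equation}
Together with $d$, it determines the class of $D^+$ in $\Pic(X)$. It is zero if and only if $\gamma=c^2-\delta\,c'^2$ for some forms $c$ and $c'$.
\end{Cor}

\begin{proof}
Here $Y=X$. Near a point of $R$ with $\delta_y\neq0$, the functions $(x,w)$ are coordinates on $X$, and $\calA$ is generated by $dw$ and $dx/w$. Hence $\sigma\mapsto(w\sigma)|_R$ identifies $\calN$ with $\omega_\Delta(e)\cong\calO_\Delta(3e-3)$. Its global sections are the polar parts of $g\,dx/(w\,\delta_y)$, which proves (\ref{eq. class}). Since $X$ is simply connected, numerical and linear equivalence coincide. So Theorem~\ref{thm. class} gives the second assertion.

We have $\lambda_{D^-}=-\lambda_{D^+}$. Thus $\lambda_{D^+}=0$ if and only if $D^+\sim D^-$, that is, $2D^+\sim dH$. As $H^2=2$, the class $H$ is not divisible by two. So this holds if and only if $d$ is even and $D^+\sim\frac d2H$, which means that $D^+$ has an equation $c+w\,c'=0$. Taking the product with $c-w\,c'$ gives the last assertion.
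\end{proof}

\begin{Rem}
The form (\ref{eq. class}) can be read from the relation in Theorem~\ref{thm. double}. By (\ref{eq. rosenlicht}), a nonzero relation $\varphi_u$ determines the polar part of $u$ at every point over $\Delta$. The leading coefficient gives the constant $u^2\delta$, so we can rescale to $u=\pm1/w$. The sign is the choice between $D^+$ and $D^-$, and (\ref{eq. class}) depends only on these polar parts. In the case of simple contact, if $a_T$ is the coefficient of $\varphi_{1/w}$ at the tangent point $T$, then
\[ \lambda_{D^+}(g)=\sum_{T\in\Gamma\cap\Delta}a_T\,\frac{\gamma_y(T)}{\delta_y(T)}\,g(T). \]
\end{Rem}

\section{Examples}\label{sec. examples}

In this section, $\Delta$ is a smooth conic. We test the conditions of Theorem~\ref{thm. conic}.

\subsection{Sextics}

The following three examples concern condition (iii).

\begin{Ex}
Condition (iii-a) cannot be weakened to the requirement that no curve of degree $n-1$ contains $W$. Take the irreducible $7$-nodal sextic of type $(3,3)$ in \cite[Example~6.7]{bs}. Six nodes and the six tangent points form a complete intersection of a cubic and a quartic. They lie on a unique cubic and on a $3$-dimensional linear system of quartics. The cubic misses the seventh node by B\'ezout's theorem. So the thirteen points lie on no cubic and on a net of quartics, although the type is not $(2,4)$.
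\end{Ex}

\begin{Ex}
For $m=n$, conditions (iii-a) and (iii-b) do not imply splitting. Take a sextic $c_3^2-\delta\,l_1l_2l_3l_4=0$ as in \cite[Example~6.3]{bs}, where the lines $l_i=0$ are general and $c_3=0$ is a general cubic through their six intersection points. These six points are the nodes. The cubic contains all nodes and tangent points. A conic through eleven of the twelve points would contain five tangent points and so equal $\Delta$, which is impossible. Yet the sextic is not of type $(3,3)$, since its nodes are not on a conic.
\end{Ex}

\begin{Ex}
For reducible curves, the last clause of (iii-b) is needed. Take distinct points $T_1,\dots,T_5\in\Delta$ and general points $P_1,P_2\in\bP^2$. Let $\gamma_0$ be a quintic form cutting out $2\sum T_i$ on $\Delta$. Two double points impose independent conditions on cubics, so we can choose a cubic form $h$ such that $\Gamma_5=\{\gamma_0+\delta h=0\}$ is singular at $P_1$ and $P_2$. We may still add to $h$ the equation of the line $P_1P_2$ times that of any conic through $P_1$ and $P_2$. By Bertini's theorem, a general such $\Gamma_5$ has exactly two nodes. It does not split, since a splitting nodal quintic with simple contact has at least four nodes.

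Let $L$ be a general tangent line of $\Delta$, and let $W$ consist of the seven nodes and six tangent points of $\Gamma_5+L$. Six points of $W$ lie on $L$, and no six of the other seven lie on a conic. Hence no cubic contains twelve points of $W$. The cubics through the other seven points, together with $L$, give a net of quartics through $W$. But $\Gamma_5+L$ is not of type $(2,4)$.
\end{Ex}

\subsection{Curves with two contact conics}

Finally, we show that no criterion can be stated in terms of the nodes alone. We exclude $m=1$: an irreducible curve of type $(1,n)$ is rational, so it splits with respect to every simple contact conic. For quartics, compare \cite{tokunaga}.

\begin{Th}\label{thm. pair}
Let $2\leq m\leq n$. There are an irreducible curve $\Gamma$ of degree $d=m+n$, whose singularities are $\binom m2+\binom n2$ nodes, and simple contact conics $\Delta$ and $\Delta'$ of $\Gamma$, such that $\Gamma$ is of type $(m,n)$ with respect to $\Delta$ and does not split with respect to $\Delta'$. In particular, $(\Gamma+\Delta,\,\Gamma+\Delta')$ is a Zariski pair.
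\end{Th}

\begin{proof}
Let $\Delta'=\{\delta'=0\}$ be a smooth conic transversal to $\Delta$. Then $E:=\pi^{-1}(\Delta')$ is a smooth $(2,2)$-curve of genus one. Choose a line bundle $\mathcal L\not\cong\calO_E(1,1)$ with $\mathcal L^{\otimes2}\cong\calO_E(m,n)$. It has degree $d\geq4$ and is very ample. So a general $T'\in|\mathcal L|$ consists of $d$ distinct points, and $T'\cap\iota(T')=\emptyset$. Since $H^1(\calO_X(m-2,n-2))=0$, some $f_0\in H^0(\calO_X(m,n))$ cuts out $2T'$ on $E$. Put
\[ D:=\{f=0\},\qquad f:=f_0+\delta'h, \]
where $h\in H^0(\calO_X(m-2,n-2))$ is general. The base locus of this family is $T'$, and there $df=df_0+h\,d\delta'\neq0$. By Bertini's theorem, $D$ is smooth and transversal to the ramification curve $R$. Being ample, it is irreducible.

We claim that $D$ and $\iota(D)$ meet transversally. They do not meet on $E$. Suppose first that $n\geq3$. Then the sections $h$ separate $p$ from $\iota(p)$ for every $p\notin R$. So the equations $f(p)=f(\iota(p))=0$ define a smooth subscheme of codimension two in the space of pairs $(p,h)$ with $p\notin E\cup R$. Generic smoothness proves the claim outside $R$. At a point $p\in D\cap R$, in local coordinates $(x,w)$, transversality means $f_xf_w\neq0$. We have $f_x\neq0$ since $D$ is transversal to $R$. For $p\in R\setminus E$, the equations $f(p)=f_w(p)=0$ are two independent conditions on $h$, so a general $h$ satisfies them at no point of $R$.

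If $m=n=2$, then $f=c_2+h\delta'+w\,c_1$ with $h\in\bC$, and $c_1\neq0$ because $T'\neq\iota(T')$. The scheme $D\cap\iota(D)$ is given by $c_2+h\delta'=w\,c_1=0$ and is disjoint from $E$. Outside $\Delta'$, Bertini's theorem shows that the conic $c_2+h\delta'=0$ meets the curve $\delta\,c_1=0$ transversally at smooth points. The claim follows in this case too.

By the claim, $\Gamma:=\pi(D)$ has $(m^2+n^2-d)/2$ nodes and no other singularities, and $\Delta$ is a simple contact conic for which $\Gamma$ has type $(m,n)$. The conic $\Delta'$ has simple contact with $\Gamma$ at the $d$ points $\pi(T')$.

Suppose that $\Gamma$ splits with respect to $\Delta'$. Since $D$ is the normalization of $\Gamma$, we then have $T'\in|\calO_D(1,1)|$. As $H^1(\calO_X(1-m,1-n))=0$, the set $T'$ lies on a $(1,1)$-curve. Such a curve cuts out a divisor of degree four on $E$. This forces $d=4$ and $\mathcal L\cong\calO_E(1,1)$, contrary to our choice.

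The curves $\Gamma+\Delta$ and $\Gamma+\Delta'$ have the same combinatorial type. For an irreducible curve of degree at least three with a contact conic, being a splitting curve of a given type is an invariant of the embedded topology \cite[Theorem~2.3]{bs}. Hence they form a Zariski pair.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abst} E.~Artal Bartolo, S.~Bannai, T.~Shirane and H.~Tokunaga, \textit{Torsion divisors of plane curves and Zariski pairs}, arXiv:1910.06490.

\bibitem{k-plet} E.~Artal Bartolo and H.~Tokunaga, \textit{Zariski $k$-plets of rational curve arrangements and dihedral covers}, Topology Appl. \textbf{142} (2004), 227--233.

\bibitem{bannai} S.~Bannai, \textit{A note on splitting curves of plane quartics and multi-sections of rational elliptic surfaces}, Topology Appl. \textbf{202} (2016), 428--439.

\bibitem{bs} S.~Bannai and T.~Shirane, \textit{Nodal curves with a contact-conic and Zariski pairs}, arXiv:1608.03760. (Numbers of statements refer to the arXiv version.)

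\bibitem{blr} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \textit{N\'eron Models}, Springer, 1990.

\bibitem{conrad} B.~Conrad, \textit{Grothendieck Duality and Base Change}, Lecture Notes in Math. \textbf{1750}, Springer, 2000.

\bibitem{davis} E.~D.~Davis, \textit{$0$-dimensional subschemes of $\bP^2$: new application of Castelnuovo's function}, Ann. Univ. Ferrara \textbf{32} (1986), 93--107.

\bibitem{egh} D.~Eisenbud, M.~Green and J.~Harris, \textit{Cayley--Bacharach theorems and conjectures}, Bull. Amer. Math. Soc. \textbf{33} (1996), 295--324.

\bibitem{ep} G.~Ellingsrud and C.~Peskine, \textit{Anneau de Gorenstein associ\'e \`a un fibr\'e inversible sur une surface de l'espace et lieu de Noether--Lefschetz}, in: Proceedings of the Indo-French Conference on Geometry (Bombay, 1989), Hindustan Book Agency, 1993.

\bibitem{gh} P.~Griffiths and J.~Harris, \textit{Residues and zero-cycles on algebraic varieties}, Ann. of Math. \textbf{108} (1978), 461--505.

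\bibitem{gs} B.~Guerville-Ball\'e and T.~Shirane, \textit{Non-homotopicity of the linking set of algebraic plane curves}, arXiv:1607.04951.

\bibitem{kleiman} S.~L.~Kleiman, \textit{The Picard scheme}, in: Fundamental Algebraic Geometry, Math. Surveys Monogr. \textbf{123}, Amer. Math. Soc., 2005.

\bibitem{libgober} A.~Libgober, \textit{Characteristic varieties of algebraic curves}, in: Applications of Algebraic Geometry to Coding Theory, Physics and Computation, Kluwer, 2001, 215--254.

\bibitem{mumford} D.~Mumford, \textit{Pathologies III}, Amer. J. Math. \textbf{89} (1967), 94--104.

\bibitem{shimada} I.~Shimada, \textit{Lattice Zariski $k$-ples of plane sextic curves and $Z$-splitting curves for double plane sextics}, Michigan Math. J. \textbf{59} (2010), 621--665.

\bibitem{shirane} T.~Shirane, \textit{A note on splitting numbers for Galois covers and $\pi_1$-equivalent Zariski $k$-plets}, Proc. Amer. Math. Soc. \textbf{145} (2017), 1009--1017.

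\bibitem{shirane2} T.~Shirane, \textit{Double covers and vector bundles of rank two}, arXiv:2010.09243.

\bibitem{tokunaga} H.~Tokunaga, \textit{Geometry of irreducible plane quartics and their quadratic residue conics}, arXiv:0911.5540.

\bibitem{weimann} M.~Weimann, \textit{Factoring bivariate polynomials using adjoints}, arXiv:1201.5787.

\bibitem{zariski} O.~Zariski, \textit{On the irregularity of cyclic multiple planes}, Ann. of Math. \textbf{32} (1931), 485--511.

\end{thebibliography}

\end{document}
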